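\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ASC}{\mathrm{ASC}}
\newcommand{\DESC}{\mathrm{DESC}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Prior-Free Bounds for\\ Obviously Strategyproof Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study obviously strategyproof mechanisms for serving $n$ single-parameter
bidders under an arbitrary downward-closed constraint. We give a randomized
mechanism that knows only the feasible family and, on every value profile, obtains
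the optimal welfare up to a factor of $O(\log\log n/\log\log\log n)$ in
expectation. It is obviously strategyproof and ex post individually rational for
every outcome of its coins. The best possible factor for ascending clock auctions
is exponentially larger, $\Theta(\log n/\log\log n)$. Our mechanism pays some
losing bidders, and such payments to bidders are known to be necessary for any
individually rational improvement on that factor.

The guarantee is tight, even for mechanisms that know a prior. This determines the
welfare ratio of randomized obviously strategyproof mechanisms up to a constant,
and shows that prior information does not improve its order.

One step of the proof draws on the accounting by forced items that was recently used for
delegated choice. If a single random price performs badly, then a short hint
identifies a small set of bidders that contains most of an optimal solution. A
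descending clock selects among these bidders by imitating an exponential mechanism
on a sample.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{binary allocation problem}, a provider chooses which of several bidders
receive a service, and each bidder privately knows what the service is worth to
her. The VCG mechanism chooses optimally and makes honesty a dominant strategy,
but a bidder can see this only by reasoning separately about every possible
behavior of the others. Li~\cite{li} called a mechanism \emph{obviously
strategyproof} (OSP) if no such reasoning is needed: whenever a bidder moves, the
worst result of honesty is as good as the best result of a deviation. The standard
examples are the clock auctions of Milgrom and Segal~\cite{ms}. A basic question
is how much welfare this requirement costs.

We consider the question for a general downward-closed family $\F\subseteq2^{[n]}$.
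Bidder $i$ has an arbitrary value $v_i\ge0$, and the mechanism serves a set in
$\F$. It may randomize, but it has no information about the values. The benchmark
is $V=\max_{S\in\F}\sum_{i\in S}v_i$.

For ascending clocks the answer is known. Deterministic ones lose a nearly
logarithmic factor~\cite{dgr} and can achieve $O(\log n)$~\cite{cgs}. Feldman,
Gkatzelis, Gravin and Schoepflin~\cite{fggs} used randomization or priors to obtain
$O(\log\log k)$, where $k\le2^n$ counts the maximal feasible sets. The optimal
ratio of randomized ascending clocks has just been shown to be
$\Theta(\log n/\log\log n)$~\cite{tight}.

OSP mechanisms form a larger class, because a clock may also
descend~\cite{li,fpv}. An ascending clock learns about a bidder at the risk of
losing her, and a descending clock at the risk of having to serve her. Ferraioli,
Penna and Ventre~\cite{fpv} asked what approximations the whole class can achieve,
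and proved a lower bound of $\Omega(\sqrt{\log n})$ for deterministic mechanisms.
We answer this question for randomized mechanisms on downward-closed families.

\subsection{Our results}

The main result is a mechanism that improves exponentially on all ascending
clocks.

\begin{theorem}[Consequence of Theorem~\ref{thm:main}]\label{thm:intro-main}
For every downward-closed family on $n$ bidders, there is a distribution over
deterministic, ex post individually rational OSP mechanisms whose expected welfare
on every value profile is
\[
 \Omega\Bigl(\frac{\log\log\log n}{\log\log n}\Bigr)\cdot V .
\]
\end{theorem}

The number $n$ can be replaced by the largest size of a feasible set. As the bound
holds profile by profile, it also holds for arbitrarily correlated random values.

The descending clock compensates bidders who are not served, so the mechanism runs
a deficit. Payments to bidders cannot be avoided: the lower bound
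$\Omega(\log n/\log\log n)$ of~\cite{tight} applies to all ex post individually
rational OSP mechanisms that never make them. The mechanism is not computationally
efficient, and its constants are not optimized.

To show that the order is exact, we include a matching lower bound.

\begin{theorem}\label{thm:hard}
For all large $n$, there are a downward-closed family and a distribution of
independent, identically distributed values on which every randomized OSP mechanism
has expected welfare $O(\log\log\log n/\log\log n)\cdot\E V$. The mechanism may
know the distribution and use arbitrary payments.
\end{theorem}

The optimal prior-free ratio is therefore $\Theta(\log\log n/\log\log\log n)$.

\subsection{Techniques}

\paragraph{Forced items.}
Abdi, Banihashem, Hajiaghayi and Mittal~\cite{abhm} analyze delegation under
downward-closed constraints through the items that every good solution must
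contain. Whether an item is needed is decided by the other items, and all needed
items lie in one feasible set. A sum over the whole ground set can thus be charged
to a single optimum. They also count configurations by erasing flagged items and
bounding the weight of the preimages. Lemma~\ref{lem:container} draws on the first
argument, and the count in Lemma~\ref{lem:switch} resembles the second.

\paragraph{The warm-up.}
After rounding there are $L=O(\log n)$ value levels. An ascending clock that names
one random price per bidder sees a $1/L$ fraction of each level. Given such a thin
sample, which we call a \emph{hint}, consider the bidders who would enter its
optimum if they were added at a given level. They form a \emph{container}. If the
ascending clock performs badly and a few optimal bidders are planted in the hint,
then the containers hold most of the optimum, and their weight is only
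$\operatorname{poly}(L)\cdot V$. A choice within a container thus costs about
$\log L$ bits instead of $\log n$.

\paragraph{The main proof.}
The descending clock must keep its winners extendable to a valuable set, and can
judge this only on a sample. The danger is that it steers toward sets that look
good only there. Controlling this by a union bound would lose a factor of order
$\log L$. We use an exponential mechanism with parameter
$\eps=\Theta(\log\log L)$, which loses $O((\log L)/\eps+e^{2\eps})$.

This \emph{reference process} selects sampled bidders, who cannot be served. The
auction instead makes offers to unsampled bidders at proportional odds. It also
deletes a bidder from its sample whenever the reference process would have
selected her. The two operations balance, and exponential moment bounds pass from
the reference process to the auction at a cost proportional to the auction's own
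welfare. This remains true although one sample serves all levels and a bidder of
high value also accepts offers meant for lower levels.

\subsection{Related work}

\paragraph{Obvious strategyproofness.}
Li~\cite{li} characterized OSP binary allocation by personal clocks, and Ferraioli
et al.~\cite{fpv} did so for finite domains by two-way greedy algorithms. Our
Lemma~\ref{lem:tests} is a version of their reduction to extremal queries. The
works closest in subject are~\cite{tight} and the very recent study of
two-directional mechanisms in~\cite{two}. Our proofs use neither paper, and we do
not attempt a detailed comparison with the latter. The contribution claimed here
is the optimal prior-free upper bound; we claim no priority for
Theorem~\ref{thm:hard}.

\paragraph{Prophet and secretary problems.}
Rubinstein~\cite{rub} guided online selection in downward-closed families by the
best extension of the current solution in a sample. Rubinstein and
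Singla~\cite{rs} showed the benefit of taking large decisions first.
Zhang~\cite{zhang} obtained tight bounds, using moment generating functions to
save a doubly logarithmic factor. Our score draws on these ideas. The hard instance
nests the lucky-group example of Babaioff, Immorlica and Kleinberg~\cite{bik}.

\paragraph{Probabilistic tools.}
The size bound for containers is an argument in the style of Clarkson's sampling
lemma~\cite{clarkson}, and the name comes from~\cite{bms,st}. The exponential
mechanism is due to McSherry and Talwar~\cite{mt}, and the use of privacy against
overfitting to Dwork et al.~\cite{dwork}. The exchange between sampled and
unsampled bidders is modeled on a Metropolis step.

\paragraph{Organization.}
Section~\ref{sec:prelim} gives the model, and Section~\ref{sec:hard} proves
Theorem~\ref{thm:hard}. Section~\ref{sec:warmup} constructs the containers, and
Section~\ref{sec:mech} defines the mechanism. Sections~\ref{sec:ineq}
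and~\ref{sec:transfer} analyze it, and Section~\ref{sec:final} concludes the proof.

\section{Model and preliminaries}\label{sec:prelim}

\subsection{Obviously strategyproof mechanisms}

A deterministic mechanism is an extensive-form game with finite plays, together
with a prescribed strategy for each bidder and each value. Every leaf specifies a
set $S\in\F$ and payments $p_i\in\mathbb R$, and bidder $i$ has utility
$v_i\ind_{\{i\in S\}}-p_i$. The mechanism is \emph{OSP} if, at each of her moves
that is consistent with her prescribed strategy, the least utility she can get by
following that strategy is at least the greatest utility she can get after another
action. It is \emph{ex post individually rational} if the prescribed strategy
never gives negative utility. A \emph{randomized OSP mechanism} is a distribution
over deterministic ones. Welfare is $\sum_{i\in S}v_i$ under the prescribed
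strategies.

\subsection{Two kinds of clocks}\label{sec:clocks}

Our mechanism deals with each bidder in one of three ways.
\begin{itemize}
\item \emph{Sampling.} She reports her value, is not served, and pays nothing.
\item \emph{Ascending clock.} She is offered one price and accepts if her value
reaches it. If she accepts, she may later be served at that price. Otherwise she
pays nothing.
\item \emph{Descending clock.} She is shown a decreasing sequence of prices. At
each of them she may \emph{claim} the service, and is then served for free. She
claims when her value reaches the price. If she never claims, she is not served
and receives the last price shown, if there was one.
\end{itemize}

\begin{lemma}\label{lem:osp}
Each prescribed strategy above is obviously dominant and gives nonnegative utility.
\end{lemma}

\begin{proof}
A sampled bidder gets zero whatever she does. At an ascending price $p$, refusing
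gives zero and accepting gives zero or $v_i-p$. At a descending price $p$, claiming
gives $v_i$. If $v_i\ge p$, waiting gives at most $v_i$. If $v_i<p$, the prescribed
strategy ends with a claim or with a compensation above $v_i$.
\end{proof}

\subsection{Normalization}\label{sec:norm}

For the upper bound, ignore bidders who belong to no feasible set. Let $r$ be the
largest size of a feasible set, and put
\begin{equation}\label{eq:params}
 L=\max\{16,\lceil\log_2r\rceil\},\qquad \eps=\tfrac14\ln\ln L,\qquad
 \kappa=\frac{\ln L}{\eps},\qquad \beta=L^{-2}.
\end{equation}
Then $1\le e^{2\eps}=\sqrt{\ln L}\le\kappa$ and $e^{2\beta L}\le2$.

Sections~\ref{sec:warmup}--\ref{sec:transfer} concern a fixed set $I$ of bidders
with fixed values, and known prices $w_j=h2^{-j}$ for $1\le j\le L$, where $h>0$.
Let $U_j=\{i\in I:v_i\ge w_j\}$, so that $U_1\subseteq\dots\subseteq U_L$. The
\emph{level} $\lambda(i)$ of $i\in U_L$ is the least $j$ with $i\in U_j$, and her
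\emph{weight} is $w(i)=w_{\lambda(i)}$. Other bidders have weight zero.

\paragraph{Notation.}
Fix a feasible set $O\subseteq U_L$ of maximum weight $V^*$, and let $O_j$ be its
part of level $j$. For $y\in\mathbb R_{\ge0}^I$, let $Z(y)$ be the largest $y$-sum
of a feasible subset of $I$. Let $\OPT(y)$ be the first set attaining it, in a
fixed order of $\F$. If $i\in\OPT(y)$, then raising $y_i$ does not change
$\OPT(y)$. We write $\theta_j=\eps/w_j$ and $W+i=W\cup\{i\}$.

\section{Impossibility of a better ratio}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. Its notation is independent of the
rest of the paper. By averaging, it suffices to consider deterministic mechanisms.

\subsection{Reduction to tests}

Suppose each bidder has one of the \emph{types} $1,\dots,\ell+1$, with strictly
decreasing values. Let $R_j$ be the set of bidders of type at most $j$. A
\emph{test of level $j$} asks whether $i\in R_j$, and \emph{succeeds} if so.

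A \emph{testing procedure} keeps for every bidder the interval $[f_i,g_i]$ of
types consistent with her tests. If $f_i<g_i$, it may run an \emph{ascending} test
of level $g_i-1$ or a \emph{descending} test of level $f_i$. In the end it serves a
feasible set that excludes everyone who failed an ascending test and includes
everyone who succeeded in a descending test. A bidder is tested at most once per
level.

\begin{lemma}\label{lem:tests}
The allocation of a deterministic OSP mechanism is computed by a testing procedure.
\end{lemma}

\begin{proof}
Suppose that profiles $v,v'$ reach the same node, that $i$ moves there and acts
differently under them, and that she is served under $v$ but not under $v'$. If her
payments are $p$ and $p'$, then OSP gives $v_i-p\ge-p'\ge v_i'-p$. Hence
$v_i>v_i'$. In particular, the allocation to a bidder is monotone in her value.

The profiles reaching a node form a product set. Call a type of the mover a
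\emph{sure winner} or \emph{sure loser} if it is served under all or none of these
profiles, and \emph{undecided} otherwise. By the first paragraph, all undecided
types take the same action. By monotonicity, the sure losers have the lowest values
and the sure winners the highest.

The procedure follows the play, keeping $[f_i,g_i]$ within the types of $i$ that
reach the current node. When $i$ moves and $f_i<g_i$, it runs an ascending test if
$g_i$ is a sure loser, and otherwise a descending test if $f_i$ is a sure winner.
It repeats this as long as possible. The interval is then a single type or consists
of undecided types, so the action is known. At the leaf it serves the mechanism's
set, which respects all tests.
\end{proof}

\subsection{The instance}

Let $\ell$ be a large even integer, and put
\[
 n=\ell^{5(\ell+1)},\quad \mu_j=\ell^{4j},\quad a=\lceil\ln\ell\rceil,\quad
 \Lambda=2a\ln(12a),\quad k=2+\lceil8\Lambda/\ln\ell\rceil .
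\]
Thus $\Lambda\le\ell$ and $k=O(\log\log\ell)$. Type $j$ has value $1/\mu_j$. We
have $R_{\ell+1}=[n]$, and each member of $R_{j+1}$ lies in $R_j$ independently
with probability $\ell^{-5}$.

Take a tree of depth $\ell$ whose nodes of depth $j-1$ have $(12a)^{a\mu_j}$
children each. At most $e^{\Lambda\mu_j}$ nodes have depth $j$. Every node $u$ has
a set $E_u$ of bidders. The root has $[n]$, and a child keeps each member of its
parent's set independently with probability $1/\ell$. The feasible sets are the
unions $W_1\cup\dots\cup W_\ell$ with $W_j\subseteq E_{u_j}$ and
$|W_j|\le a\mu_j$, where $u_0,\dots,u_\ell$ is a path from the root.

A node $u$ of depth $j$ with parent $u'$ is \emph{special for} $X\subseteq[n]$ if
one of the following holds:
\begin{gather}
 |X|=k\mu_j\quad\text{and}\quad|X\setminus E_u|\le\mu_j;\label{eq:cover}\\
 |E_{u'}\cap X|\le2\ell^6\mu_j\quad\text{and}\quad
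 |E_u\cap X|<|E_{u'}\cap X|/\ell-\ell^4\mu_j.\label{eq:deficient}
\end{gather}
We use the standard bounds $e^{-t^2/(2m)}$ and $e^{-t^2/(2m+2t/3)}$ for a binomial
variable of mean at most $m$ to fall below or exceed its mean by $t$.

\begin{lemma}\label{lem:tree}
The sets $E_u$ can be fixed so that (a) holds, and (b) and (c) hold with
probability at least $1-1/n$ over the values.
\begin{enumerate}[label=(\alph*)]
\item For every $X$, fewer than $n$ nodes of each depth are special for $X$.
\item If $u$ has depth $d<j\le\ell+1$, then $|E_u\cap R_j|$ is within a factor two
of $\ell^{5j-d}$.
\item $V\ge a\ell/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $X$ and the sets of depth $j-1$. The nodes of depth $j$ are special
independently. Condition~\eqref{eq:cover} has probability at most
$2^{k\mu_j}\ell^{-(k-1)\mu_j}\le\ell^{-k\mu_j/4}$, and~\eqref{eq:deficient} has
probability at most $e^{-\ell^3\mu_j/4}$. Both bounds are at most
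$e^{-2\Lambda\mu_j}$, so the expected number of special nodes is below $1/4$. There
are $n$ or more with probability at most $4^{-n}$. Hence (a) fails with probability
at most $\ell2^{-n}$.

The count in (b) is binomial with mean $\ell^{5j-d}\ge\ell^5\mu_d$, so it is out of
range with probability at most $2e^{-\ell^5\mu_d/8}$. As $\ln n=O(\ell\log\ell)$,
a union bound shows that (b) fails with probability at most $n^{-3}$.

For (c), build a path greedily. Suppose $E_{u_{j-1}}\cap R_j$ has at least
$\ell\mu_j/2$ members, as (b) asserts, and put $s=a\mu_j$. Each child keeps at
least $s$ of them with probability at least
\[
 \binom{\ell\mu_j/2}{s}\ell^{-s}(1-1/\ell)^{\ell\mu_j/2}
 \ge(2a)^{-s}e^{-\mu_j}\ge(6a)^{-s}.
\]
So some child does, except with probability $\exp(-2^s)\le n^{-4}$. Along the
resulting path choose $W_j\subseteq E_{u_j}\cap R_j$ of size $a\mu_j$. At least
half of $W_j$ lies in no earlier set, which gives (c). By Markov's inequality, most
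choices of the sets $E_u$ have all the stated properties.
\end{proof}

\subsection{The welfare of a procedure}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix the instance of Lemma~\ref{lem:tree} and a testing procedure, and let $S$ be
the served set. Given all tests, the mean of $v_i$ is at most
$\mu_{g_i}^{-1}\sum_{t\ge0}\ell^{-t}\le2/\mu_{g_i}$. It therefore suffices to
bound $\sum_{i\in S}1/\mu_{g_i}$.

\emph{Exposed nodes.} After $t$ tests, let $X_j(t)$ be the set of bidders who have
had an ascending test of level $j$, with $X_0(t)=\varnothing$. Let $Y_j(t)$ be the
set of those who succeeded in a descending test of level $j$. Note that
$X_{j-1}(t)\subseteq X_j(t)\cap R_j$ and $X_j(t)\subseteq R_{j+1}$. When a node of
depth $j$ is special for $X_j(t)$ or $Y_j(t)$, it and its ancestors become
\emph{exposed}, and they stay so. There are at most $n\ell$ tests, so by (a) at
most $n^3$ nodes of each depth are ever exposed.

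Fix $j$, and condition on $R_{j+1}$. Given the past, a test of level $j$ succeeds
with probability at most $\ell^{-5}$ on $R_{j+1}$, and never elsewhere. This gives
two estimates.
\begin{enumerate}[label=(\alph*),start=4]
\item For $u$ of depth $j-1$ and $m\le2\ell^6\mu_j$, at most $\ell^{-5}m+\mu_j$ of
the first $m$ ascending tests of level $j$ in $E_u$ succeed. For each of the at
most $ne^{\mu_j/\ell^3}$ relevant pairs $(u,m)$, this fails with probability at
most $e^{-\mu_j/(5\ell)}$.
\item After a node $u$ of depth $j$ becomes exposed, at most $4\mu_j$ of the next
$2\ell^5\mu_j$ tests of level $j$ in $E_u\cap R_{j+1}$ succeed. List the exposed
nodes in order of exposure. Each is determined at a stopping time, so the bound
fails for it with probability at most $e^{-\mu_j/2}$.
\end{enumerate}
With probability at least $1-2/n$, all of (b)--(e) hold for every $j$. The other
outcomes contribute at most $2$ to the expectation of $\sum_{i\in S}1/\mu_{g_i}$,
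so assume (b)--(e).

\emph{Counting winners.} Let $u_0,\dots,u_\ell$ witness the feasibility of $S$, and
write $E_j=E_{u_j}$. Then $|S\setminus E_j|\le\sum_{d<j}a\mu_d\le\mu_j$. Let $t_j$
be the time at which $u_j$ becomes exposed, or the final time if it never does. We
have $t_1\le\dots\le t_\ell$. Define
\[
 x_j=\frac{|E_{j-1}\cap X_j(t_j)\cap R_j|}{\ell\mu_j},\qquad
 y_j=\frac{|E_{j-1}\cap X_{j-1}(t_j)|}{\ell\mu_j}.
\]
A served bidder with $g_i=j\le\ell$ succeeded in a test of level $j$ and had no
ascending test of level $j-1$. These bidders fall into four classes.
\begin{itemize}
\item At most $\mu_j$ lie outside $E_j$.
\item At most $4\mu_j$ lie in $E_j$ and succeeded after $t_j$, by (b) and (e).
\item At most $k\mu_j$ lie in $Y_j(t_j)$. Indeed $Y_j(t)\subseteq S$, so $u_j$
satisfies~\eqref{eq:cover} once $|Y_j(t)|=k\mu_j$.
\item The others lie in $(E_{j-1}\cap X_j(t_j)\cap R_j)\setminus X_{j-1}(t_j)$,
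which has $\ell\mu_j(x_j-y_j)$ members.
\end{itemize}
Since also $|S|\le\mu_{\ell+1}$,
\begin{equation}\label{eq:winners}
 \sum_{i\in S}\frac1{\mu_{g_i}}\le1+(k+5)\ell+\ell\sum_{j=1}^\ell(x_j-y_j).
\end{equation}

\emph{Telescoping.} Let $j<\ell$ and $m=|E_{j-1}\cap X_j(t_j)|$. By (b),
$m\le2\ell^6\mu_j$, and by (d), $m\ge\ell^5\mu_j(\ell x_j-1)$.
Condition~\eqref{eq:deficient} fails for $u_j$ and $X_j(t)$ at all times $t<t_j$,
and one test adds at most one bidder. Therefore
\[
 \ell^5\mu_jy_{j+1}\ge|E_j\cap X_j(t_j)|\ge\frac{m-1}\ell-\ell^4\mu_j
 \ge\ell^5\mu_j\Bigl(x_j-\frac3\ell\Bigr).
\]
As $x_\ell\le2$ by (b), the last sum in~\eqref{eq:winners} is at most $5$.

The expected welfare is thus $O(\ell\log\log\ell)$, while
$\E V=\Omega(\ell\log\ell)$, and $\log\ell=\Theta(\log\log n)$. For other $n$, take
the largest admissible $\ell$ and add bidders who cannot be served.
\end{proof}

\section{Warm-up: a single random price}\label{sec:warmup}

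We return to the setting of Section~\ref{sec:norm}. The \emph{ascending auction}
offers each bidder an independent uniform price from $w_1,\dots,w_L$. Let
$\hat y_i$ be her price if she accepts, and zero otherwise. The auction serves the
accepting members of $\OPT(\hat y)$, so its expected welfare is at least
$\ASC=\E Z(\hat y)$. We now show what can be deduced when $\ASC$ is small.

\subsection{Hints and containers}

Let $H$ contain each bidder of $I$ independently with probability $1/4$. Given $H$,
let $\pi_j$ be the law of a set that contains each member of $H\cap U_j$
independently with probability $1/L$. Draw independent sets $K_j\sim\pi_j$.

A \emph{hint} at level $j$ is a set $B_j\subseteq H\cap U_j$. Given
$B_1,\dots,B_j$, consider the list
\[
 B_1,\dots,B_j,K_{j+1},\dots,K_L.
\]
Put $y^j_i=w_l$ if the first set containing $i$ has index $l$, and $y^j_i=0$ if
there is none. The \emph{container} at level $j$ is
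\begin{equation}\label{eq:container}
 C_j=\{i\in I:\ i\in\OPT(y^j_{-i},w_j)\},
\end{equation}
where $(y_{-i},w_j)$ is $y$ with its $i$th coordinate replaced by $w_j$. No value
outside $H$ is needed to compute $C_j$.

\subsection{Planted hints}

Fix $\eta\in(0,1]$. The \emph{planted hints}, which occur only in the analysis, are
$B_j=N_j\cup T_j$. Here $N_j\sim\pi_j$, and $T_j$ contains each member of
$O_j\cap H$ with probability $\eta$, all independently given $H$. The random
choices for different bidders are independent. By~\eqref{eq:container}, the event
$i\in C_j$ is therefore independent of all the choices for $i$, including whether
$i\in H$.

\begin{lemma}[Containers]\label{lem:container}
With planted hints,
\[
 \sum_jw_j\E|O_j\cap C_j|\ge V^*-\frac{4\,\ASC}{\eta},\qquad
 w_j\E|U_j\cap C_j|\le4L\cdot\ASC\quad(1\le j\le L).
\]
\end{lemma}

\begin{proof}
The vector $y^0$ is formed from $K_1,\dots,K_L$. Its coordinates are independent,
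and
\[
 \Prb(y^0_i\ge w_j)\le\frac{|\{l\le j:i\in U_l\}|}{4L}\le\Prb(\hat y_i\ge w_j).
\]
Hence $\E Z(y^0)\le\ASC$. The union of the sets $T_j$ is feasible, so
$\E Z(y^L)\ge\eta V^*/4$.

Replacing $B_j$ by $N_j$ turns $y^j$ into a vector with the law of $y^{j-1}$. This
changes only coordinates $i\in T_j$. For these $y_i^j=w_j$, so $i\in\OPT(y^j)$
exactly when $i\in C_j$. Evaluating the new vector on the set $\OPT(y^j)$ gives
\[
 \E Z(y^j)-\E Z(y^{j-1})\le w_j\E|T_j\cap C_j|=\frac\eta4\,w_j\E|O_j\cap C_j|.
\]
Summing over $j$ proves the first inequality.

If $i\in N_j\cap C_j$, then $y^j_i\ge w_j$, so $i\in\OPT(y^j)$. Thus $N_j\cap C_j$
is a feasible subset of $N_j$. Since $N_j$ has the law of $K_j$,
\[
 \frac{w_j}{4L}\E|U_j\cap C_j|=w_j\E|N_j\cap C_j|\le\E Z(y^0)\le\ASC.\qedhere
\]
\end{proof}

\section{The mechanism and the main theorem}\label{sec:mech}

Fix $H$ and $K_1,\dots,K_L$. A \emph{split} is a partition $\sigma=(P,Q,F)$ of
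$I\setminus H$. The set $P$ is used to evaluate partial solutions, $Q$ to estimate
the supply of candidates, and $F$ to find winners. Let $P_j$ consist of the members
of $P$ of level exactly $j$, and put $c_j=|C_j\cap U_j\cap Q|$.

\paragraph{Scores.}
For feasible $W$, put $\Phi_{L+1}(W)=0$ and define, for $j=L,\dots,1$,
\begin{align}
 \Gamma_j(W)&=\max\bigl\{w_j|S|+\Phi_{j+1}(W\cup S):
 S\subseteq P_j\cap C_j,\ W\cup S\in\F\bigr\}-\frac{\beta c_j}{\theta_j},
 \label{eq:Gamma}\\
 \Phi_j(W)&=\frac1{\theta_j}\ln\sum_{B_j}\pi_j(B_j)\,e^{\theta_j\Gamma_j(W)}.
 \label{eq:Phi}
\end{align}
Both depend on $\sigma$. In addition, $\Gamma_j$ depends on $B_1,\dots,B_j$, and
$\Phi_j$ on $B_1,\dots,B_{j-1}$. The score measures how well $W$ extends in $P$,
with a fee for large containers. For $1\le i\le n+1$ let
\begin{equation}\label{eq:Psi}
 \Psi_{j,i}(W)=\sum_T4^{-|T|}e^{\theta_j\Gamma_j(W\cup T)},\qquad
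 \Xi_j(W)=\sum_{B_j}\pi_j(B_j)\Psi_{j,1}(W).
\end{equation}
The first sum runs over $T\subseteq(C_j\cap U_j\cap Q\cap\{i,\dots,n\})\setminus W$
with $W\cup T\in\F$. It is zero if $W$ is infeasible, and positive otherwise.

\paragraph{The reference process.}
Draw $\sigma$ uniformly. For $j=1,\dots,L$, with
$W_{<j}=W_1\cup\dots\cup W_{j-1}$ and $W_{\le j}=W_{<j}\cup W_j$, draw $(B_j,W_j)$
with probability
\begin{equation}\label{eq:ref}
 \rho_j=\frac{\pi_j(B_j)\,4^{-|W_j|}\,e^{\theta_j\Gamma_j(W_{\le j})}}{\Xi_j(W_{<j})},
\end{equation}
subject to $W_j\subseteq(C_j\cap U_j\cap Q)\setminus W_{<j}$ and $W_{\le j}\in\F$.
We write $\E_{\rm ref}$ for expectations in this process.

In round $j$, reveal $B_j$ first and then reveal $W_j$ bidder by bidder. The
\emph{state} after step $(j,i)$ consists of $\sigma$, the hints $B_1,\dots,B_j$,
the sets $W_1,\dots,W_{j-1}$, and $W'=W_j\cap[i]$. Its \emph{reference mass} is its
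probability,
\begin{equation}\label{eq:mass}
 m=3^{-|I\setminus H|}\,\rho_1\cdots\rho_{j-1}\,
 \frac{\pi_j(B_j)\,4^{-|W'|}\,\Psi_{j,i+1}(W_{<j}\cup W')}{\Xi_j(W_{<j})}.
\end{equation}
Consider a state just before step $(j,i)$, with
$i\in(C_j\cap U_j)\setminus W_{<j}$ and $i\in Q\cup F$. Three states after the step
agree with it on everything except $i$ and have $i\in F$, $i\in Q\setminus W_j$ and
$i\in Q\cap W_j$, respectively. We denote their masses by $m_F$, $m_Q$ and $m_W$,
with $m_W=0$ if adding $i$ is infeasible.

\paragraph{The descending auction.}
Algorithm~\ref{alg:desc} has the same states as the reference process, but its
split changes over time. All scores are evaluated at the current split. A clock is
lowered to $w_j$ by showing, in order, those of $w_1,\dots,w_j$ that the bidder has
not yet seen. A claim therefore reveals her level.

\begin{algorithm}[htbp]
\caption{Descending auction}\label{alg:desc}
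\begin{algorithmic}[1]
\State Put each bidder of $I$ independently and uniformly in $H$, $P$, $Q$ or $F$.
\State Sample $H\cup P\cup Q$, draw $K_1,\dots,K_L$, and set $W=\varnothing$.
\For{$j=1,\dots,L$}
 \State Draw $B_j$ with probability $\pi_j(B_j)\Psi_{j,1}(W)/\Xi_j(W)$, and set
 $W_j=\varnothing$.
 \For{$i\in(C_j\cap(Q\cup F))\setminus W$ in increasing order}
  \State $o\gets\frac14\Psi_{j,i+1}(W+i)/\Psi_{j,i+1}(W)$
  \If{$i\in Q\cap U_j$}
   \State With probability $o/(1+o)$, \emph{release} $i$ by moving her to $F$.
  \ElsIf{$i\in F$ and $i$ was never released}
   \State With probability $4o$, lower her clock to $w_j$. If she claims, select her.
  \ElsIf{$i\in F$ and $i$ was released}
   \State With probability $2m_W/m_F$, select her.
  \EndIf
  \State If $i$ was selected, add her to $W$ and $W_j$ and move her to $Q$.
 \EndFor
\EndFor
\State Serve exactly the bidders who claimed.
\end{algorithmic}
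\end{algorithm}

A released bidder is never served, even if she is later selected. The algorithm
uses only the levels of sampled bidders and of bidders who have claimed. It selects
$i$ only if $W+i\in\F$, so all claims can be honored. Lemma~\ref{lem:odds} shows
that its probabilities are at most one. Let $\DESC$ be the expected weight of the
served set.

\begin{algorithm}[htbp]
\caption{The mechanism}\label{alg:main}
\begin{algorithmic}[1]
\State Sample each bidder with probability $1/2$. Let $I$ be the set of the others,
and let $h$ be the largest sampled value, or $0$ if there is none.
\State With probability $1/3$ each, run one of the following on $I$:
\Statex\quad (i) the ascending auction;
\Statex\quad (ii) the descending auction;
\Statex\quad (iii) offer the price $h$ to the bidders in turn, and serve the first
who accepts.
\end{algorithmic}
\end{algorithm}

In (i) and (ii) of Algorithm~\ref{alg:main}, nobody is served if $h=0$. In (iii),
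bidders are ranked by value and then by index, and an indifferent bidder is told to
accept if she outranks all sampled bidders.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is OSP and ex post individually rational for every outcome
of its coins. On every value profile, its expected welfare is $\Omega(V/\kappa)$,
where $\kappa=4\ln L/\ln\ln L$ and $L=\max\{16,\lceil\log_2r\rceil\}$.
\end{theorem}

\subsection{Structure of the proof}

The score starts at $\Phi_1(\varnothing)$ and ends at zero.
Section~\ref{sec:ineq} shows that it starts at $\Omega(V^*)$ unless $\ASC$ is
large. It also bounds, in the reference process, the two ways in which the score
falls during a round: through the choice of $(B_j,W_j)$, and through the expiry of
$P_j$. Section~\ref{sec:transfer} transfers these bounds to the auction. The total
fall is then $O(\kappa)\cdot\DESC$.

\section{Score inequalities}\label{sec:ineq}

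\subsection{Basic relations}

\begin{lemma}\label{lem:basic}
Fix the hints.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma_j$ and $\Phi_j$ are nonincreasing in the feasible set $W$.
\item Moving $i$ from $F$ to $Q$ lowers $\theta_j\Gamma_j$ and $\theta_j\Phi_j$ by
amounts in $[0,2\beta]$. It multiplies $\Xi_j$ by a factor in
$[e^{-2\beta},5/4]$, and this factor is at most one if $i\notin U_j$.
\item Moving $i\in U_L$ from $P$ to $F$ lowers $\Gamma_j$ and $\Phi_j$ by amounts
in $[0,w(i)]$, and leaves them unchanged if $j>\lambda(i)$. It does not increase
$\Xi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximum in~\eqref{eq:Gamma} and the exponential mean in~\eqref{eq:Phi} are
monotone and commute with adding a constant. So (a) follows by backward induction
and downward closure.

In (b), the scores change only through the fees. These grow by at most
$\sum_{l\ge j}\beta/\theta_l\le2\beta/\theta_j$ in total. Every old term of $\Xi_j$
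is thus multiplied by a factor in $[e^{-2\beta},1]$. New terms have $i\in T$, and
exist only if $i\in U_j$. By (a), each is at most a quarter of the term of
$T\setminus\{i\}$.

In (c), only the range of the maximum at level $\lambda(i)$ changes. Deleting $i$
from a maximizer loses at most $w(i)$, by (a).
\end{proof}

\subsection{The initial score}

\begin{lemma}\label{lem:initial}
Over the initial random choices of Algorithm~\ref{alg:desc},
$\E\Phi_1(\varnothing)\ge V^*/8-6\kappa\,\ASC$.
\end{lemma}

\begin{proof}
Let $\tilde\pi_j$ be the law of the planted hint given $H$, with $\eta=1/(2\kappa)$.
It differs from $\pi_j$ only on $O_j\cap H$. There each coordinate is a mixture,
with weights $\eta$ and $1-\eta$, of the constant one and its law under $\pi_j$. By
convexity of relative entropy,
$\operatorname{KL}(\tilde\pi_j\|\pi_j)\le\eta|O_j\cap H|\ln L$. Jensen's inequality
in~\eqref{eq:Phi} gives
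\[
 \Phi_j(W)\ge\E_{\tilde\pi_j}\Gamma_j(W)-\frac{\operatorname{KL}(\tilde\pi_j\|\pi_j)}{\theta_j}
 \ge\E_{\tilde\pi_j}\Gamma_j(W)-\frac{w_j|O_j\cap H|}2.
\]
For $W\subseteq O$, the set $S=O_j\cap P\cap C_j$ is admissible
in~\eqref{eq:Gamma}. Using it at every level, we obtain, with planted hints,
\[
 \E\Phi_1(\varnothing)\ge\sum_jw_j\,\E\Bigl[|O_j\cap P\cap C_j|
 -\frac\beta\eps|U_j\cap C_j|-\frac{|O_j\cap H|}2\Bigr].
\]
The event $i\in P$ has probability $1/4$ and is independent of $i\in C_j$. By
Lemma~\ref{lem:container}, the right side is at least
\[
 \frac{V^*-8\kappa\,\ASC}4-\frac{4\beta L^2}\eps\,\ASC-\frac{V^*}8 .
\]
Finally $\beta L^2=1$ and $1/\eps\le\kappa$.
\end{proof}

\subsection{Selection and expiry}

For a state at the end of round $j$, let $S_j$ be the first maximizer, in a fixed
order, in the definition of $\Gamma_j(W_{\le j})$. Put
\begin{equation}\label{eq:Delta}
 \Delta_j=\theta_j\bigl(\Phi_j(W_{<j})-\Gamma_j(W_{\le j})\bigr)
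 -\beta c_j-|W_j|\ln(1/\beta).
\end{equation}

\begin{lemma}[Selection]\label{lem:select}
$\E_{\rm ref}\,e^{\Delta_j}\le1$.
\end{lemma}

\begin{proof}
The terms with $T=\varnothing$ show that
$\Xi_j(W_{<j})\ge e^{\theta_j\Phi_j(W_{<j})}$. By~\eqref{eq:ref}, the mean of
$e^{\Delta_j}$ given $\sigma$ and the earlier rounds is therefore at most
\[
 \sum_{B_j}\pi_j(B_j)e^{-\beta c_j}\sum_{W_j}(\beta/4)^{|W_j|}
 \le\sum_{B_j}\pi_j(B_j)e^{-\beta c_j}(1+\beta/4)^{c_j}\le1.\qedhere
\]
\end{proof}

The next lemma excludes overfitting. If the selected set has a large extension in
$P_j$, then part of that extension could have been in $Q$ and been selected.

\begin{lemma}[Expiry]\label{lem:switch}
With $\gamma=e^{-2\eps}/10$, we have
$\E_{\rm ref}\bigl[(1+\gamma/2)^{|S_j|}\,2^{-|W_j|}\bigr]\le1$.
\end{lemma}

\begin{proof}
Let $\omega$ be a state at the end of round $j$, and let $T\subseteq S_j(\omega)$.
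Form $\omega_T$ by moving $T$ from $P$ to $Q$ and adding it to $W_j$. This is again
a state, since the containers do not depend on the split,
$T\subseteq C_j\cap U_j$, and $W_{\le j}\cup T\in\F$.

We compare the factors $\rho_1,\dots,\rho_j$ by Lemma~\ref{lem:basic}, moving each
member of $T$ first to $F$ and then to $Q$. For $l<j$, the exponent
$\theta_l\Gamma_l(W_{\le l})$ falls by at most $(\eps w_j/w_l+2\beta)|T|$, and
$\Xi_l$ does not grow because $T\cap U_l=\varnothing$. For $l=j$, the choice
$S=S_j\setminus T$ in~\eqref{eq:Gamma} shows that the exponent falls by at most
$(\eps+2\beta)|T|$. The numerator also gains a factor $4^{-|T|}$, and $\Xi_j$ grows
by a factor of at most $(5/4)^{|T|}$. Since $\sum_{l\le j}w_j/w_l\le2$,
\[
 m(\omega_T)\ge\bigl(\tfrac15e^{-2\eps-2\beta L}\bigr)^{|T|}m(\omega)
 \ge\gamma^{|T|}m(\omega).
\]
The state $\omega_T$ and the subset $T$ of $W_j(\omega_T)$ determine $\omega$.
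Hence a state $\omega'$ arises from at most $2^{|W_j(\omega')|}$ pairs
$(\omega,T)$, and
\[
 \sum_\omega m(\omega)2^{-|W_j(\omega)|}\sum_{T\subseteq S_j(\omega)}(\gamma/2)^{|T|}
 \le\sum_{\omega,T}m(\omega_T)2^{-|W_j(\omega_T)|}\le\sum_{\omega'}m(\omega')=1.
 \qedhere
\]
\end{proof}

\section{From the reference process to the auction}\label{sec:transfer}

\subsection{One step}

For an unsampled bidder the auction cannot compute $m_W/m_F$, because this ratio
depends on her level. The number $o$ does not, and it is an adequate substitute.

\begin{lemma}\label{lem:odds}
In Algorithm~\ref{alg:desc} we always have $o\le1/4$. If $i\in Q\cap U_j$, then
$o=m_W/m_Q$. If $i\in F\cap U_j$, then
\begin{equation}\label{eq:odds}
 2\,\frac{m_W}{m_F}\ \le\ 4o\ \le\ e^{3w(i)/w_j}\,\frac{m_W}{m_F}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(a) and downward closure give
$\Psi_{j,i+1}(W+i)\le\Psi_{j,i+1}(W)$, which is the first claim. The second is
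immediate from~\eqref{eq:mass}.

Let $i\in F\cap U_j$. Both $m_W$ and $o\,m_F$ equal the expression~\eqref{eq:mass}
with $i$ added to $W'$. It is evaluated with $i\in Q$ for the former and with
$i\in F$ for the latter. The range of the sum $\Psi_{j,i+1}$ is the same in both
cases. Apply Lemma~\ref{lem:basic}(b) to the $j$ numerators and the $j$
denominators. With $d=j-\lambda(i)$, at most $d+1$ denominators can grow, so
\[
 e^{-2\beta L}(4/5)^{d+1}\,o\,m_F\le m_W\le e^{2\beta L}\,o\,m_F .
\]
Now use $e^{2\beta L}\le2$, $w(i)/w_j=2^d$ and $8(5/4)^{d+1}\le e^{3\cdot2^d}$.
\end{proof}

\subsection{Domination}

At any time in the auction, let $M$ be the number of bidders who have been released
and not yet selected. Let $D$ be the sum of $3w(i)/w_l$ over the bidders who have
claimed, where $l$ is the round in which $i$ claimed. Write $M_j$ and $D_j$ for
their values at the end of round $j$, with $M_0=D_0=0$. Since
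$\sum_{j\ge l}w_j\le2w_l$,
\begin{equation}\label{eq:budget}
 \sum_jw_j\,\E D_j\le6\,\DESC .
\end{equation}

\begin{lemma}[Domination]\label{lem:dom}
Condition on $H$ and $K_1,\dots,K_L$. At every step and for every state $\omega$,
\[
 \E\bigl[2^Me^{-D}\,\ind_{\{\text{the auction is in state }\omega\}}\bigr]\le m(\omega).
\]
\end{lemma}

\begin{proof}
Call the left side the \emph{load} of $\omega$. We use induction on time.
Initially both sides are the uniform law of the split. The hints are drawn from the
same conditional law in both processes, which preserves the inequality.

Consider step $(j,i)$. Unless $i\in(C_j\cap U_j\cap(Q\cup F))\setminus W$, neither
process changes its state; in particular, a bidder outside $U_j$ does not claim.
The remaining states come in pairs that differ only in whether $i\in F$ or
$i\in Q$. Before the step, their reference masses are $m_F$ and $m_Q+m_W$. We check
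the three possible states after the step.
\begin{itemize}
\item \emph{$i\in Q\setminus W$.} A bidder in $Q$ is released with probability
$o/(1+o)=m_W/(m_Q+m_W)$. The load that stays is at most $m_Q$.
\item \emph{$i\in F$.} By~\eqref{eq:odds}, a bidder in $F$ is selected with
probability at least $2m_W/m_F$, whether or not she was released earlier. The load
that stays is at most $m_F-2m_W$. A release doubles $2^M$, so the load that arrives
from $Q$ is at most $2m_W$.
\item \emph{$i\in W$.} Selecting a released bidder has probability $2m_W/m_F$ and
halves $2^M$. A claim has probability $4o$ and multiplies $e^{-D}$ by
$e^{-3w(i)/w_j}$. In both cases the probability times the multiplier is at most
$m_W/m_F$, by~\eqref{eq:odds}. The load that arrives is at most $m_W$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:transfer}
In the auction, for every $j$,
\[
 \E|W_j|\le2\,\E D_j,\qquad \E\Delta_j\le\E D_j,\qquad \E|S_j|\le90\kappa\,\E D_j .
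\]
\end{lemma}

\begin{proof}
Let $X$ be a function of the state at the end of round $j$ with
$\E_{\rm ref}\,e^X\le1$. Lemma~\ref{lem:dom} gives $\E[2^{M_j}e^{X-D_j}]\le1$, so
by Jensen's inequality
\begin{equation}\label{eq:jensen}
 \E X+(\ln2)\,\E M_j\le\E D_j .
\end{equation}
At most $D_j/3$ members of $W_j$ claimed. The others were released in earlier
rounds, so there are at most $M_{j-1}$ of them. Taking $X=0$ in round $j-1$ gives
$\E|W_j|\le(1/3+1/\ln2)\E D_j\le2\,\E D_j$.

The second bound is~\eqref{eq:jensen} with Lemma~\ref{lem:select}. For the third,
Lemma~\ref{lem:switch} allows $X=|S_j|\ln(1+\gamma/2)-|W_j|\ln2$. As
$\ln(1+\gamma/2)\ge\gamma/3$, we get
$\frac\gamma3\E|S_j|\le(1+2\ln2)\E D_j\le3\,\E D_j$. Finally
$9/\gamma=90e^{2\eps}\le90\kappa$.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Incentives.} Draw all coins in advance. Each bidder is then treated in one of
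the ways of Section~\ref{sec:clocks}, and the tie rule of (iii) concerns only
indifferent bidders. Lemma~\ref{lem:osp} applies.

\emph{The fall of the score.} Fix $I$ and $h>0$. Let $\sigma_j$ be the split at the
end of round $j$ of the descending auction, and $\sigma_0$ the initial split.
During round $j$ the set $P$ is unchanged, and only the members of $W_j$ enter $Q$.
By Lemma~\ref{lem:basic}(b),
\[
 \Phi_j(W_{<j};\sigma_{j-1})\le\Phi_j(W_{<j};\sigma_j)+2\beta|W_j|/\theta_j .
\]
By~\eqref{eq:Gamma} and Lemma~\ref{lem:basic}(a), at the split $\sigma_j$,
\[
 \Gamma_j(W_{\le j})+\beta c_j/\theta_j\le w_j|S_j|+\Phi_{j+1}(W_{\le j}).
\]
Combining these with~\eqref{eq:Delta}, $\ln(1/\beta)=2\ln L$ and $2\beta\le1$ gives
\[
 \Phi_j(W_{<j};\sigma_{j-1})-\Phi_{j+1}(W_{\le j};\sigma_j)
 \le w_j\Bigl(|S_j|+\frac{\Delta_j+(2\ln L+1)|W_j|}\eps\Bigr).
\]
Sum over $j$, and apply Lemma~\ref{lem:transfer} and~\eqref{eq:budget}:
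\[
 \E\Phi_1(\varnothing)\le\Bigl(90\kappa+\frac{4\ln L+3}\eps\Bigr)\sum_jw_j\,\E D_j
 \le600\,\kappa\,\DESC .
\]
With Lemma~\ref{lem:initial}, this yields
\begin{equation}\label{eq:final}
 V^*\le48\,\kappa\,\ASC+4800\,\kappa\,\DESC .
\end{equation}

\emph{The unknown scale.} Let $v_{\max}$ be the largest value, and assume
$v_{\max}>0$. With probability at least $1/4$, the first step of
Algorithm~\ref{alg:main} misses the top-ranked bidder and samples the second, if
there is one. Then (iii) serves the top bidder. Hence (iii) has expected welfare at
least $v_{\max}/4$.

With probability $1/2$ the top bidder is sampled, and then $h=v_{\max}$. Call this
event $\mathcal E$. On $\mathcal E$, every $i\in I$ satisfies $v_i\le2w(i)+h/r$, so
every feasible subset of $I$ has value at most $2V^*+h$. Given $\mathcal E$, the
part of a fixed optimal set that lies in $I$ has expected value at least $(V-h)/2$.
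Therefore
\[
 V\le4\,\E[V^*\mid\mathcal E]+3v_{\max}.
\]
By~\eqref{eq:final}, the right side is $O(\kappa)$ times the sum of the expected
welfares of (i), (ii) and (iii). The mechanism obtains a third of this sum.
\end{proof}

\paragraph{AI Use Statement.}
This paper was written by an AI system, Anthropic's Claude. The proofs use no
computation and have not been independently refereed.

\end{document}
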